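\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Xset}{\mathbb{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmB}{\mathrm{B}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Hel}{\mathrm{H}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Bi}{\mathcal{B}}
\newcommand{\Ne}{N_{\mathrm{e}}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title{Sharp non-asymptotic deviation inequalities for smoothed path functionals in non-linear state-space models}
\author{Claude}
\date{Autonomous unpublished manuscript}
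\maketitle

\begin{abstract}
We study the Forward Filtering Backward Smoothing (FFBS) and Forward Filtering Backward Simulation (FFBSi) estimators with $N$ particles and $T$ observations. Under strong mixing, their $\mathrm{L}_q$ error for any bounded function of the whole hidden path is at most of order $1/\sqrt N+\sqrt T/N$. The previous bound was $\sqrt{T/N}+T/N$. For additive functionals whose terms involve $r+1$ consecutive states, we divide the bound of Dubarry and Le Corff by $\sqrt{r+1}$, obtain Gaussian tails, and show that the resulting rate is optimal for all $r$, $T$ and $N$. If the importance weights are also bounded below, the estimators concentrate around their mean as well as an average of order $N$ independent paths, however large $T$ is.
\end{abstract}

\section{Introduction}
\label{sec:intro}
In a state-space model, a Markov chain is seen only through noisy observations. Much of the inference consists in integrating a function of the hidden path $x_{0:T}$ against its conditional law given the data, called the smoothing distribution. Such functions often have the form
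\begin{equation}\label{eq:add}
S_{T,r}(x_{0:T})=\sum_{s=r}^{T}h_s(x_{s-r:s}),\qquad 0\le r\le T.
\end{equation}
Likelihood methods lead to $r=1$. Counting long patterns leads to large $r$, and the maximum of the path or a first passage event leads to $r=T$.

The FFBS and FFBSi algorithms \cite{DGA,GDW} approximate these integrals by running a particle filter and then passing backward through the stored particles. Their non-asymptotic analysis was begun in \cite{DDS,DDS2,DGMO}. Dubarry and Le Corff \cite[Theorem 1]{DLC} proved that, under strong mixing, the $\mathrm L_q$ error of both methods for $S_{T,r}$ is at most
\begin{equation}\label{eq:DLC}
C_q\sqrt{\frac{r+1}{N}}\left(\sqrt{\theta_{r,T}}+\sqrt{\frac{(r+1)(T-r+1)}{N}}\right)\Big(\sum_{s=r}^T\osc(h_s)^2\Big)^{1/2},
\end{equation}
where $\theta_{r,T}=(r+1)\wedge(T-r+1)$. For a general bounded functional this is of order $\sqrt{T/N}+T/N$, which tends to zero only if $N\gg T$.

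Later work carried the case $r=1$ over to cheaper algorithms: see \cite{OW} for asymptotic variances, \cite{DC} for non-asymptotic mean squared errors and \cite{CMO} for bias reduction. To our knowledge, \eqref{eq:DLC} has remained the best bound for FFBS and FFBSi. For the law of one trajectory produced by a particle filter, the known total variation bound under mixing is $T/N$ \cite{DM,HR}. Golowich et al.\ \cite{Gol} recently obtained $T/\sqrt N$ without mixing, and showed that order $\sqrt T$ particles can be necessary. Karjalainen et al.\ \cite{KLSVmix} proved a horizon-free $\mathrm L_2$ contraction for the conditional backward sampling filter, which is a Markov chain Monte Carlo method. It is the closest precedent for our variance bound, but it concerns a different law of the particles.

This paper makes three contributions.
\begin{enumerate}[(i)]
\item Under the assumptions of \cite{DLC}, the bound \eqref{eq:DLC} can be divided by $\sqrt{r+1}$, and the error has Gaussian tails beyond the size of the bias. In particular $N\gg\sqrt T$ particles suffice for every bounded path functional.
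\item The new rate is attained, up to a constant, for all $r$, $T$ and $N$.
\item If the weights are bounded below, the deviations from the mean satisfy bounds in which $T$ does not appear. For fixed $r$ and $N$ above a constant, the variance for $S_{T,r}$ is then $O(T/N)$ for all $T$, whereas \eqref{eq:DLC} gives $O(T/N+T^2/N^2)$.
\end{enumerate}

Section~\ref{sec:framework} describes the algorithms. Section~\ref{sec:results} states the results and outlines the argument. Section~\ref{sec:example} proves the lower bounds on an explicit model. The two theorems are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}, and general lemmas are collected in the appendix.

\section{Framework}
\label{sec:framework}
Let $\Xset$ be a Polish space, $\chi$ a probability measure on $\Xset$, and $M$ a Markov kernel with density $m$ with respect to a measure $\lambda$. The observations are fixed and enter through likelihood functions $g_t$. The smoothing distribution is the probability measure
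\[
\pi(\rmd x_{0:T})\propto\chi(\rmd x_0)g_0(x_0)\prod_{t=1}^TM(x_{t-1},\rmd x_t)g_t(x_t).
\]
We write $\mu[f]=\int f\,\rmd\mu$, $\osc(f)=\sup f-\inf f$ and $\|\mu-\nu\|_{\TV}=\sup_A|\mu(A)-\nu(A)|$.

\paragraph{Forward pass}
We use the auxiliary particle filter \cite{PS}, with adjustment multipliers $\vartheta_t$ and proposal kernels $P_t$ having densities $p_t$. Let $\F_{t-1}$ be generated by the draws up to time $t-1$, and let $\phi^N_{t-1}$ be the current approximation of the filter. Given $\F_{t-1}$, draw $N$ independent pairs $z_t^1,\dots,z_t^N$ from
\[
\Gamma_t(\rmd x,\rmd y)=\frac{\phi^N_{t-1}(\rmd x)\,\vartheta_t(x)P_t(x,\rmd y)}{\phi^N_{t-1}[\vartheta_t]}.
\]
The first coordinate of $z_t^i$ is the ancestor and the second is the new particle $\xi_t^i$. Set
\[
\omega_t(x,y)=\frac{m(x,y)g_t(y)}{\vartheta_t(x)p_t(x,y)},\qquad
\phi_t^N=\frac{\sum_i\omega_t(z_t^i)\delta_{\xi_t^i}}{\sum_i\omega_t(z_t^i)}.
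\]
At time $0$ the particles are drawn from a law $\rho_0$ and weighted by $\omega_0=g_0\,\rmd\chi/\rmd\rho_0$. The weights are taken positive, so that $\phi_t^N$ is defined. To treat time $0$ like the others, we add a point $*$ and put $\phi^N_{-1}=\delta_*$, $M(*,\cdot)=\chi$, $P_0(*,\cdot)=\rho_0$ and $\vartheta_0=1$.

\paragraph{Backward smoothing}
Put $\Lambda_0=1$ and $\Lambda_t(x,y)=m(x,y)/\phi^N_{t-1}[m(\cdot,y)]$ for $t\ge1$. The backward kernels are
\[
\rmB_{t-1}(y,\rmd x)=\phi^N_{t-1}(\rmd x)\Lambda_t(x,y).
\]

\subsection{The FFBS estimator}
The FFBS estimator of $\pi[h]$ is $\pi^N[h]$, where
\[
\pi^N(\rmd x_{0:T})=\phi_T^N(\rmd x_T)\prod_{t=0}^{T-1}\rmB_t(x_{t+1},\rmd x_t).
\]
Its mean is the deterministic probability measure $\bar\pi^N=\E[\pi^N]$.

\subsection{The FFBSi estimator}
Given $\F_T$, draw $N$ independent paths from $\pi^N$ and let $\widetilde\pi^N$ be their empirical measure. The FFBSi estimator is $\widetilde\pi^N[h]$. Each of these paths has law $\bar\pi^N$. Statements about $\widehat\pi^N$ apply both to $\pi^N$ and to $\widetilde\pi^N$.

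\section{Non-asymptotic deviation inequalities}
\label{sec:results}
The following three assumptions are those of \cite{DLC}, except that we need no bound on $p_t$.
\begin{itemize}
\item[\bf A1] (i) There are $0<\sigma_-<\sigma_+<\infty$ with $\sigma_-\le m\le\sigma_+$. We set $\epsilon=\sigma_-/\sigma_+$ and $\rho=1-\epsilon$.

(ii) There is $c_->0$ such that $\chi[g_0]\ge c_-$ and $Mg_t\ge c_-$ for all $t\ge1$.
\item[\bf A2] The functions $g_t$ are positive and uniformly bounded.
\item[\bf A3] $\sup_t|\vartheta_t|_\infty<\infty$ and $\sup_t|\omega_t|_\infty<\infty$.
\end{itemize}
The letters $c,C$, and the constants implicit in $O(\cdot)$, denote positive numbers that may change from line to line. They depend only on the bounds in the assumptions in force, and never on $T$, $N$, $r$, $q$ or $h$.

Let $I_1,\dots,I_n$ be any partition of $\{0,\dots,T\}$ into consecutive intervals with at most $L$ points each. For a bounded measurable $h:\Xset^{T+1}\to\mathbb R$, define
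\[
\delta_j(h)=\sup\{|h(x)-h(x')|:\ x_t=x'_t\text{ for all }t\notin I_j\},
\]
\[
\V(h)=\Big(\sum_{j=1}^n\delta_j(h)^2\Big)^{1/2},\qquad \Bi(h)=\sqrt L\,\sum_{j=1}^n\delta_j(h).
\]

\begin{theorem}\label{th:main}
Assume A1--A3. For all $T\ge0$, $N\ge1$, $s\in\mathbb R$, every partition as above and every bounded measurable $h$,
\begin{equation}\label{eq:laplace}
\log\E\exp\big(s\{\widehat\pi^N[h]-\pi[h]\}\big)\le\frac CN\big(s^2\V(h)^2+|s|\,\Bi(h)\big).
\end{equation}
Consequently $|\bar\pi^N[h]-\pi[h]|\le C\Bi(h)/N$ and, for all $q\ge2$ and $\varepsilon>0$,
\begin{gather*}
\big\|\widehat\pi^N[h]-\pi[h]\big\|_q\le C\left(\sqrt{\frac qN}\,\V(h)+\frac{\Bi(h)}N\right),\\
\PP\left\{\big|\widehat\pi^N[h]-\pi[h]\big|>\varepsilon+\frac{C\Bi(h)}{N}\right\}\le2\exp\left(-\frac{cN\varepsilon^2}{\V(h)^2}\right).
\end{gather*}
\end{theorem}

\begin{corollary}\label{cor:add}
Assume A1--A3. For all $q\ge2$ and all bounded measurable $h$ and $\{h_s\}_{s=r}^T$,
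\begin{gather}
\big\|\widehat\pi^N[h]-\pi[h]\big\|_q\le C\,\osc(h)\left(\sqrt{\frac qN}+\frac{\sqrt{T+1}}N\right),\label{eq:bounded}\\
\|\bar\pi^N-\pi\|_{\TV}\le C\,\frac{\sqrt{T+1}}N,\label{eq:tv}\\
\big\|\widehat\pi^N[S_{T,r}]-\pi[S_{T,r}]\big\|_q\le C\Big(\frac{q\,\theta_{r,T}}N\sum_{s=r}^T\osc(h_s)^2\Big)^{1/2}+C\,\frac{\sqrt{r+1}}N\sum_{s=r}^T\osc(h_s).\label{eq:addbound}
\end{gather}
\end{corollary}

\begin{proof}
For \eqref{eq:bounded} and \eqref{eq:tv}, use a single interval. For \eqref{eq:addbound}, use intervals of length $r+1$, the last one being possibly shorter. A window $\{s-r,\dots,s\}$ meets at most two intervals, and an interval meets at most $2\theta_{r,T}$ windows. Hence
\begin{equation}\label{eq:VB}
\V(S_{T,r})^2\le4\theta_{r,T}\sum_s\osc(h_s)^2,\qquad \Bi(S_{T,r})\le2\sqrt{r+1}\sum_s\osc(h_s),
\end{equation}
and Theorem~\ref{th:main} applies.
\end{proof}

\begin{remark}
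By the Cauchy--Schwarz inequality, \eqref{eq:addbound} is at most \eqref{eq:DLC} divided by $\sqrt{r+1}$, up to a constant depending on $q$. The deviation inequality of \cite[Theorem 2]{DLC} is the sum of a Gaussian term and a term with exponent linear in $\varepsilon$. Theorem~\ref{th:main} and \eqref{eq:VB} divide the variance factor of the first by $r+1$, and replace the second by a shift of the size of the bias.
\end{remark}

\begin{remark}
For the bootstrap filter, the path-space estimator also has mean $\bar\pi^N$ \cite{DDS}. Indeed, given all particle positions, the ancestors are independent draws from the backward kernels. So \eqref{eq:tv} also improves the bound $T/N$ for the ancestral line of a particle drawn from $\phi_T^N$.
\end{remark}

Our second result separates the fluctuations from the bias. It needs one more assumption.
\begin{itemize}
\item[\bf A4] $\inf_t\inf\omega_t>0$.
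\end{itemize}
It holds for the fully adapted filter, and for the bootstrap filter when the $g_t$ are uniformly bounded below.

\begin{theorem}\label{th:centered}
Assume A1--A4. There is a constant $C_0$ such that, with $\Ne=1\vee(N/C_0)$, for all $T\ge0$, $N\ge1$ and every bounded measurable $h$,
\begin{equation}\label{eq:iid}
\E\exp\big(\Ne\,\pi^N[h]\big)\le\big(\bar\pi^N[\mathrm e^{h}]\big)^{\Ne}.
\end{equation}
Moreover $\Var(\widehat\pi^N[h])\le CN^{-1}\Var_{\bar\pi^N}(h)$. If $N\ge2C_0$, then for every partition and all $\varepsilon>0$,
\begin{equation}\label{eq:centered}
\PP\big\{|\widehat\pi^N[h]-\bar\pi^N[h]|>\varepsilon\big\}\le2\exp\left(-\frac{cN\varepsilon^2}{\V(h)^2}\right).
\end{equation}
\end{theorem}

\begin{remark}
For integer $\Ne$, the empirical measure of $\Ne$ independent draws from $\bar\pi^N$ satisfies \eqref{eq:iid} with equality. Thus a fixed fraction of the particles remains effective at every horizon and for every functional. For independent states and equal weights, \eqref{eq:iid} is Hoeffding's inequality for U-statistics \cite[Section 5]{Hoe}. Section~\ref{sec:example} shows that A4 cannot be dropped.
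\end{remark}

We now outline the proofs. The argument of \cite{DLC} bounds the contribution of each time step to the error of a given $h$, which costs $\osc(h)^2/N$ per step when $h$ depends on the whole path. We use instead the transportation method of Marton \cite{Mar} and Bobkov and G\"otze \cite{BG}. We change the law of the particles and measure the effect on one backward path.

Let $X=X_{0:T}$ be drawn from $\pi^N$ given $\F_T$. Put $X_{-1}=*$ and $\G_t=\F_t\vee\sigma(X_{0:t})$. Call $\PP^\star$ a \emph{tilt} if its density with respect to $\PP$ is $\F_T$-measurable and bounded away from $0$ and $\infty$. Under a tilt, $X$ still has conditional law $\pi^N$ given $\F_T$, so its law is $\pi^\star=\E^\star[\pi^N]$.

Let $\K$ and $\Hel$ denote relative entropy and Hellinger distance, as defined in the appendix, and put $\mathcal K=\K(\PP^\star|\PP)$. Let $k_t$ be the relative entropy, with respect to $\Gamma_t^{\otimes N}$, of the $\PP^\star$-law of $z_t^{1:N}$ given $\F_{t-1}$. Set $\kappa_{T+1}=0$ and
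\begin{equation}\label{eq:kappa}
\kappa_t=\sum_{u=t}^T\rho^{u-t}\,\E^\star[k_u|\F_{t-1}],\qquad\text{so that}\qquad\sum_{t=0}^T\E^\star[\kappa_t]\le\mathcal K/\epsilon
\end{equation}
by the chain rule.

The main step is Proposition~\ref{prop:local}. It states that the law of $X_t$ given $\G_{t-1}$ is within squared Hellinger distance $C(\kappa_t/N+1/N^2)$ of the corresponding transition of $\pi$. Squared Hellinger distances add along the path, and this yields Theorem~\ref{th:main}. For Theorem~\ref{th:centered} we compare $\pi^\star$ with $\bar\pi^N$, which removes the term $1/N^2$. Since $\bar\pi^N$ is not Markovian, we then have to show that the particles, conditioned on $X$, forget their past.

\section{An explicit example}
\label{sec:example}
Let $\Xset=\{0,1\}$, let $\chi$ and $M(x,\cdot)$ be uniform, and let $g_t(1)=1$ and $g_t(0)=\gamma\in(0,1)$. Use the bootstrap filter: $\rho_0=\chi$, $P_t=M$ and $\vartheta_t=1$. Assumptions A1--A4 hold. The fractions $U_t$ of particles equal to $1$ are independent, $NU_t$ is $\mathrm{Bin}(N,1/2)$, and $\pi^N=\bigotimes_t\phi_t^N$.

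\begin{proposition}\label{prop:lower}
Let $\gamma=1/3$. For all $0\le r\le T$ and $N\ge1$, the supremum of $\|\widehat\pi^N[S_{T,r}]-\pi[S_{T,r}]\|_2$ over functions with $\osc(h_s)\le1$ lies between two universal positive multiples of
\[
\sqrt{\frac{\theta_{r,T}(T-r+1)}N}+(T-r+1)\left(1\wedge\frac{\sqrt{r+1}}N\right).
\]
\end{proposition}

\begin{proof}
The upper bound follows from \eqref{eq:addbound} and the trivial bound $T-r+1$. For the lower bound it suffices to treat $\pi^N=\E[\widetilde\pi^N|\F_T]$, and to attain each term separately.

Here $\phi_t^N\{1\}=a(U_t)$ with $a(u)=3u/(1+2u)$. On $[0,1]$ we have $a'\ge1/3$ and $a''\le-4/9$. Therefore
\[
\Var(a(U_t))\ge\frac1{36N},\qquad p_N:=\E[a(U_t)]\le\frac34-\frac1{18N}.
\]
The measures $\pi$ and $\bar\pi^N$ are products of Bernoulli laws with parameters $3/4$ and $p_N$.

First let $h_s$ be the coordinate of its window whose time index is congruent to $r$ modulo $r+1$. Then $S_{T,r}=\sum_tn_tx_t$, where the nonzero $n_t$ sum to $T-r+1$ and all but the last equal $r+1$. Hence $\sum_tn_t^2\ge\theta_{r,T}(T-r+1)/2$, and the variance gives the first term.

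Next let $h_s=\1\{x_{s-r}+\dots+x_s>k\}$ with $k=\lfloor3r/4\rfloor$. The function $u\mapsto\PP\{\mathrm{Bin}(r+1,u)>k\}$ is increasing, with derivative $(r+1)\PP\{\mathrm{Bin}(r,u)=k\}$. By Stirling's formula, this derivative is at least $c\sqrt{r+1}$ when $0\le3/4-u\le1/(18\sqrt{r+1})$. So $\pi[h_s]-\bar\pi^N[h_s]\ge c(1\wedge\sqrt{r+1}/N)$ for each $s$, and the bias gives the second term.
\end{proof}

For $r=T$ this shows that $N\gg\sqrt T$ is necessary as well as sufficient. For bounded $r$ it shows that the order of \eqref{eq:DLC} could not have been improved. In that case the gain lies in the tails and in Theorem~\ref{th:centered}.

To see that A4 is needed, take $T+1=2^N$ and $h=\1\{\min_tx_t=0\}$, and let $\gamma\to0$. The constants of A1--A3 can be kept fixed. The estimator $\pi^N[h]$ tends to the indicator of $\{\min_tU_t=0\}$, an event of probability $1-(1-2^{-N})^{2^N}\in[1/2,3/4]$. The limiting variance is at least $3/16$ for every $N$.

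\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof1}
Let $\beta_T=1$ and $\beta_{t-1}=M(g_t\beta_t)$ for $0\le t\le T$. The measure $\pi$ is the law of the Markov chain started from $*$ with kernels
\[
F_t(x,\rmd y)=M(x,\rmd y)g_t(y)\beta_t(y)/\beta_{t-1}(x).
\]
By A1(i), $\epsilon\le\Lambda_t\le1/\epsilon$ and $\inf\beta_t\ge\epsilon\sup\beta_t$. Also, for $t\ge1$,
\[
F_t(x,\rmd y)\ge\epsilon\,\frac{g_t(y)\beta_t(y)\lambda(\rmd y)}{\lambda[g_t\beta_t]},\qquad \rmB_{t-1}(y,\cdot)\ge\epsilon\,\phi^N_{t-1}.
\]
Both kernels therefore contract oscillations by the factor $\rho$. Define
\[
\eta_t(\rmd y)=\frac{\phi_t^N(\rmd y)\beta_t(y)}{\phi_t^N[\beta_t]},\qquad
w_t(x,y)=\omega_t(x,y)\beta_t(y)\frac{\phi^N_{t-1}[\vartheta_t]}{\phi^N_{t-1}[\beta_{t-1}]}.
\]
With $w_t^i=w_t(z_t^i)$ and $\bar w_t=N^{-1}\sum_iw_t^i$, we have $\eta_t=(N\bar w_t)^{-1}\sum_iw_t^i\delta_{\xi_t^i}$. Direct substitution gives
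\begin{equation}\label{eq:ident}
\Gamma_t(\rmd x,\rmd y)w_t(x,y)=\eta_{t-1}(\rmd x)F_t(x,\rmd y),\qquad \eta_tF_{t+1}\rmB_t=\eta_t .
\end{equation}
In particular $\Gamma_t[w_t]=1$. Since $\beta_{t-1}\ge c_-\epsilon\sup\beta_t$, A3 gives $w_t\le C$. Under A4 we also have $w_t\ge c$, because $w_t=\omega_t\beta_t/\Gamma_t[\omega_t\beta_t]$.

We begin with a standard estimate for self-normalized sums. The sub-Gaussian norm $\|\cdot\|_\psi$ is recalled in the appendix.

\begin{lemma}\label{lem:ratio}
Condition on $\F_{t-1}$ and let $f$ be a bounded function. Put
\[
R=\eta_t[f]-\eta_{t-1}F_t[f],\qquad S=N^{-1}\sum_iw_t^i\{f(\xi_t^i)-\eta_{t-1}F_t[f]\}.
\]
Then $\E S=0$, $\E|R-S|\le C\osc(f)/N$ and $\|R\|_\psi\le C\osc(f)/\sqrt N$.
\end{lemma}

\begin{proof}
By \eqref{eq:ident}, $S$ and $\bar w_t-1$ are averages of $N$ independent centered variables, bounded by $C\osc(f)$ and $C$ respectively. Since $S=R\bar w_t$,
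\[
R-S=R(1-\bar w_t)=S(1-\bar w_t)+R(1-\bar w_t)^2 .
\]
Use $|R|\le\osc(f)$ together with Hoeffding's inequality.
\end{proof}

Fix a tilt. Put $b_T^\star=1$ and $b_t^\star(x)=\E^\star[\Lambda_{t+1}(x,X_{t+1})|\F_t]$ for $-1\le t<T$. Put also
\[
s_t^\star(x)=b_t^\star(x)\,\phi_t^N[\beta_t]/\beta_t(x)\in[\epsilon^2,\epsilon^{-2}].
\]
By the definition of $\rmB_t$, the $\PP^\star$-law of $X_t$ given $\F_t$ is $\phi_t^N(\rmd x)b_t^\star(x)=\eta_t(\rmd x)s_t^\star(x)$. We drop the star when $\PP^\star=\PP$. The process $(\phi_t^N)$ is Markovian under $\PP$, so $s_t$ depends on the particles only through $\phi_t^N$.

\begin{lemma}\label{lem:back}
For all $-1\le t\le T$ and all $x$,
\[
|s_t(x)-1|\le C/N,\qquad |s_t^\star(x)-s_t(x)|^2\le C\kappa_{t+1}/N .
\]
\end{lemma}

\begin{proof}
For $t=-1$ and $t=T$ both functions equal $1$. Otherwise fix $x$, and put $f_{t+1}=\Lambda_{t+1}(x,\cdot)$ and $f_{u+1}=\rmB_uf_u$ for $u>t$. The function $f_u$ is $\F_{u-1}$-measurable and $\osc(f_u)\le C\rho^{u-t}$.

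By \eqref{eq:ident}, $\eta_uF_{u+1}[f_{u+1}]=\eta_u[f_u]$. Moreover $\eta_tF_{t+1}[f_{t+1}]=\beta_t(x)/\phi_t^N[\beta_t]$. This gives a telescoping sum of the kind used in \cite{DDS,DGMO,DLC}:
\[
\eta_T[f_T]-\frac{\beta_t(x)}{\phi_t^N[\beta_t]}=\sum_{u=t+1}^T\big(\eta_u[f_u]-\eta_{u-1}F_u[f_u]\big).
\]
Now $\eta_T[f_T]=\E[f_{t+1}(X_{t+1})|\F_T]$, so its conditional mean given $\F_t$ is $b_t(x)$. By Lemma~\ref{lem:ratio}, the $u$th term has conditional mean $O(\rho^{u-t}/N)$. This proves the first claim, for every $t$.

For the second claim, consider the $\PP$-martingale $Z_u=\E[f_{t+1}(X_{t+1})|\F_u]$. For $u>t$ we have $Z_u=\eta_u[s_uf_u]$. Since $\eta_u[s_u]=1$, the first claim gives $|Z_u-\eta_u[f_u]|\le C\osc(f_u)/N$. By Lemma~\ref{lem:ratio}, conditionally on $\F_{u-1}$ and under $\PP$,
\[
\|Z_u-\eta_{u-1}F_u[f_u]\|_\psi\le C\rho^{u-t}/\sqrt N .
\]
The transport inequality \eqref{eq:transport} then yields
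\[
\big|\E^\star[Z_u-Z_{u-1}|\F_{u-1}]\big|\le C\rho^{u-t}\sqrt{k_u/N}.
\]
Finally $b_t^\star(x)-b_t(x)=\E^\star[Z_T-Z_t|\F_t]$. Sum over $u$ and apply the Cauchy--Schwarz inequality.
\end{proof}

Let $Q_t^\star$ and $Q_t$ be the conditional laws of $X_t$ given $\G_{t-1}$ under $\PP^\star$ and $\PP$.

\begin{proposition}\label{prop:local}
Assume A1--A3. For every tilt and all $0\le t\le T$,
\begin{equation}\label{eq:localH}
\Hel^2\big(Q_t^\star,F_t(X_{t-1},\cdot)\big)\le C\left(\frac{\kappa_t}N+\frac1{N^2}\right).
\end{equation}
If A4 also holds, then
\begin{equation}\label{eq:localK}
\K(Q_t^\star|Q_t)\le C\kappa_t/N .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a formula for $Q_t^\star$.} Given $\F_t$, the $\PP^\star$-law of $X_{0:t}$ is
\[
\phi_t^N(\rmd x_t)\,b_t^\star(x_t)\,\Lambda_t(x_{t-1},x_t)\,\phi^N_{t-1}(\rmd x_{t-1})\prod_{u=0}^{t-2}\rmB_u(x_{u+1},\rmd x_u).
\]
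Write $x$ for the value of $X_{t-1}$, treated from now on as a fixed parameter. Put
\[
D(y)=\Lambda_t(x,y)\,\phi^N_{t-1}[\beta_{t-1}]/\beta_{t-1}(x)\le\epsilon^{-2}.
\]
By Bayes' formula, for every bounded $\F_t$-measurable random function $f$,
\begin{equation}\label{eq:bayes}
\E^\star[f(X_t)|\G_{t-1}]=\frac1N\sum_{i=1}^N\E^\star\left[w_t^iD(\xi_t^i)\,\frac{s_t^\star(\xi_t^i)}{s^\star_{t-1}(x)\,\bar w_t}\,f(\xi_t^i)\,\middle|\,\F_{t-1}\right].
\end{equation}
We also record that, by \eqref{eq:ident},
\begin{equation}\label{eq:frozen}
\Gamma_t(\rmd x',\rmd y)\,w_t(x',y)D(y)=F_t(x,\rmd y)\,\rmB_{t-1}(y,\rmd x').
\end{equation}

In the rest of the proof everything is conditional on $\F_{t-1}$. Let $w_-=1/2$. Under A4, choose instead a constant $w_-\in(0,1/2]$ that bounds $w_t$ from below. Let $\Gamma^\star_{t,i}$ be the $\PP^\star$-law of $z_t^i$. For $z=(x',y)$ define
\[
\alpha_i^\star(z)=\E^\star\left[\frac{s_t^\star(y)}{s^\star_{t-1}(x)\,(\bar w_t\vee w_-)}\,\middle|\,z_t^i=z\right]\in[c,C],
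\]
and define a measure $Q^{\star\circ}$ by
\[
Q^{\star\circ}[f]=\frac1N\sum_i\int\Gamma^\star_{t,i}(\rmd z)\,w_t(z)D(y)\alpha_i^\star(z)f(y).
\]
Let $\alpha_i$ and $Q^\circ$ be the same objects for $\PP$. By \eqref{eq:bayes}, $Q^{\star\circ}\le Q_t^\star$, and the missing mass is at most $C\,\PP^\star\{\bar w_t<w_-\}$. Under A4, $Q^{\star\circ}=Q_t^\star$ and $Q^\circ=Q_t$.

\emph{Step 2: the untilted kernel.} Under $\PP$ and given $z_t^i$, the mean and the second moment of $\bar w_t-1$ are $O(1/N)$. For $0\le v\le C$ we have $1/(v\vee w_-)=1-(v-1)+O((v-1)^2)$. With Lemma~\ref{lem:back}, this gives
\begin{equation}\label{eq:alpha}
\sup_z|\alpha_i(z)-1|\le C/N .
\end{equation}
By \eqref{eq:frozen}, $Q^\circ$ thus has density $1+O(1/N)$ with respect to $F_t(x,\cdot)$. Hence $\Hel^2(Q^\circ,F_t(x,\cdot))\le C/N^2$.

\emph{Step 3: the effect of the tilt.} Let $Y=s_t(y)/(\bar w_t\vee w_-)$. Then
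\begin{align*}
|\alpha_i^\star(z)-\alpha_i(z)|\le{}&C|s^\star_{t-1}(x)-s_{t-1}(x)|+C\,\E^\star\big[|s_t^\star(y)-s_t(y)|\,\big|\,z_t^i=z\big]\\
&+C\,\big|\E^\star[Y|z_t^i=z]-\E[Y|z_t^i=z]\big| .
\end{align*}
Square this and integrate against $\Gamma^\star_{t,i}$. By Lemma~\ref{lem:back} and $\E^\star[\kappa_{t+1}|\F_{t-1}]\le\kappa_t/\rho$, the first two terms contribute at most $C\kappa_t/N$.

For the third term, note that $|Y-1|\le C/N+C|\bar w_t-1|$. So $\|Y-1\|_\psi\le C/\sqrt N$ under $\PP$ given $z_t^i=z$. By \eqref{eq:transport}, the square of the third term is at most $C/N$ times the relative entropy between the two conditional laws of $z_t^{1:N}$ given $z_t^i=z$. By the chain rule, this entropy has $\Gamma^\star_{t,i}$-mean at most $k_t$. Therefore
\[
\Gamma^\star_{t,i}\big[(\alpha_i^\star-\alpha_i)^2\big]\le C\kappa_t/N .
\]
Since $\Gamma_t^{\otimes N}$ is a product measure, we also have $\sum_i\K(\Gamma^\star_{t,i}|\Gamma_t)\le k_t$. Now use convexity, data processing, the bound $w_tD\le C$, and then Lemma~\ref{lem:elem}(i):
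\begin{align*}
\K(Q^{\star\circ}|Q^\circ)&\le\frac CN\sum_i\K(\alpha_i^\star\Gamma^\star_{t,i}\,|\,\alpha_i\Gamma_t)\\
&\le\frac CN\sum_i\Big\{\K(\Gamma^\star_{t,i}|\Gamma_t)+\Gamma^\star_{t,i}\big[(\alpha_i^\star-\alpha_i)^2\big]\Big\}\le\frac{C\kappa_t}N .
\end{align*}
Under A4 this is \eqref{eq:localK}.

\emph{Step 4: the missing mass.} Let $A=\{\bar w_t<w_-\}$. By Hoeffding's inequality, $\PP(A)\le\mathrm e^{-2cN}$. Inequality \eqref{eq:DV} applied to $cN\1_A$ gives $cN\PP^\star(A)\le k_t+\mathrm e^{-cN}$. Since $Q^{\star\circ}\le Q_t^\star$,
\[
\Hel^2(Q_t^\star,Q^{\star\circ})\le1-Q^{\star\circ}(\Xset)\le C(k_t/N+1/N^2).
\]
Steps 2 and 3, the bound $\Hel^2\le\K$ and the triangle inequality for $\Hel$ give \eqref{eq:localH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} for the FFBS estimator]
Fix a tilt. Apply Lemma~\ref{lem:blocks} to the chain with law $\pi$. It provides functions $H_j$, with $H_0=\pi[h]$ and $H_n=h$, and numbers $\Delta_j$. Let $T_j$ be the total variation distance between the conditional laws under $\pi^\star$ and $\pi$ of the block $X_{I_j}$ given the earlier blocks. Then
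\[
|\pi^\star[h]-\pi[h]|\le\sum_j\big|\E^\star[H_j(X)-H_{j-1}(X)]\big|\le\sum_j\Delta_j\,\E^\star[T_j].
\]
The $\PP^\star$-law of $X_t$ given $X_{0:t-1}$ is $\E^\star[Q_t^\star|X_{0:t-1}]$. Lemma~\ref{lem:hell}, applied conditionally on the earlier blocks, together with convexity of $\Hel^2$ and \eqref{eq:localH}, gives
\[
\E^\star[T_j^2]\le\frac CN\sum_{t\in I_j}\E^\star[\kappa_t]+\frac{CL}{N^2}.
\]
By the Cauchy--Schwarz inequality, \eqref{eq:kappa} and the bounds on $\Delta_j$,
\begin{equation}\label{eq:key}
|\pi^\star[h]-\pi[h]|\le C\,\V(h)\sqrt{\mathcal K/N}+C\,\Bi(h)/N .
\end{equation}
Now choose the tilt with density proportional to $\exp(s\pi^N[h])$. For this tilt,
\[
\log\E\exp\big(s\{\pi^N[h]-\pi[h]\}\big)=s\{\pi^\star[h]-\pi[h]\}-\mathcal K .
\]
Insert \eqref{eq:key} and maximize over $\mathcal K\ge0$ to get \eqref{eq:laplace}.

The bias bound follows from Jensen's inequality on letting $s\to0$. The deviation inequality is Chernoff's bound, and the $\mathrm L_q$ bound follows by integrating it.
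\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} for the FFBSi estimator]
Given $\F_T$, the $N$ paths are independent Markov chains in reversed time, with kernels $\rmB_t\ge\epsilon\phi_t^N$. Lemma~\ref{lem:blocks}, applied to each of them, gives
\begin{equation}\label{eq:ffbsi}
\E\big[\exp\big(s\{\widetilde\pi^N[h]-\pi^N[h]\}\big)\,\big|\,\F_T\big]\le\exp\big(Cs^2\V(h)^2/N\big).
\end{equation}
So \eqref{eq:laplace} passes from $\pi^N$ to $\widetilde\pi^N$, and its consequences follow as before.
\end{proof}

\section{Proof of Theorem~\ref{th:centered}}
\label{sec:proof2}
We assume A1--A4 throughout this section, so that $c\le w_t\le C$.

For $y\in\Xset$, let $\mathsf C_t^y(\mu,\cdot)$ be the law of $\phi_t^N$ in the following modified step. We start from $\phi^N_{t-1}=\mu$, freeze $\xi_t^1$ at $y$, draw its ancestor from $\rmB_{t-1}(y,\cdot)$, and draw $z_t^2,\dots,z_t^N$ independently from $\Gamma_t$. This is a conditional particle filter in the sense of \cite{ADH}.

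For the bootstrap filter, forgetting in $O(\log N)$ steps was proved by Karjalainen et al.\ \cite{KLSVforget}. Our weights may depend on the ancestors, so we give a proof that covers this case.

\begin{lemma}\label{lem:forget}
There are constants $N_0$ and $C$ such that the following holds for $N\ge N_0$, with $\tau=\lceil C\log N\rceil$. For every path $x_{0:T}$ and every $0\le t\le T-\tau$, the kernel $\mathsf C_{t+1}^{x_{t+1}}\cdots\mathsf C_{t+\tau}^{x_{t+\tau}}$ has Dobrushin coefficient at most $1/8$.
\end{lemma}

\begin{proof}
We couple two copies with arbitrary initial states. Primes refer to the second copy, and $d_t=\|\eta_t-\eta'_t\|_{\TV}$.

\emph{Step 1: coupling one pair.} Fix the two states at time $t-1$ and abbreviate $\eta=\eta_{t-1}$, $d=d_{t-1}$ and $w=w_t$. The functions
\[
W=\omega_t\beta_t/\sup\beta_t,\qquad \varphi_t(x)=\int\frac{F_t(x,\rmd y)}{W(x,y)}
\]
are deterministic and take values in $[c,C]$. By \eqref{eq:ident}, $\Gamma_t=(\eta\otimes F_t)/w$ and $w=\eta[\varphi_t]\,W$. Put $e=|\eta[\varphi_t]-\eta'[\varphi_t]|\le Cd$.

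Let $\Xi$ be the following coupling of $z=(x,y)\sim\eta\otimes F_t$ and $z'=(x',y')\sim\eta'\otimes F_t$. The points $x,x'$ are maximally coupled. If $x=x'$ then $y=y'$. Otherwise $y=y'$ with probability at least $\epsilon$, which the minorization of $F_t$ allows. The measure
\[
\frac{\1\{y=y'\}}{w(z)\vee w'(z')}\,\Xi(\rmd z,\rmd z')
\]
has marginals dominated by $\Gamma_t$ and $\Gamma'_t$. Adding the normalized product of the two remainders, we obtain a coupling of $\Gamma_t$ and $\Gamma_t'$. Under this coupling,
\begin{equation}\label{eq:mismatch}
\PP\{z\ne z'\}\le1-\frac{(\eta\wedge\eta')[\varphi_t]}{\eta[\varphi_t]\vee\eta'[\varphi_t]}\le Cd .
\end{equation}
Let $u=w(z)-(w(z)\wedge w'(z'))\1\{y=y'\}\ge0$. The ratio $(w\wedge w')/(w\vee w')$ is at least $1-Ce$ when $z=z'$, and at least $c$ always. Since $\E w(z)=1$,
\begin{equation}\label{eq:u}
\E u\le1-(1-d)(1-Ce)-cd\le(1-c)d+Ce .
\end{equation}

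\emph{Step 2: contraction.} Draw the $N-1$ free pairs independently from this coupling. Couple the ancestors of the frozen particles maximally. By Lemma~\ref{lem:elem}(ii), these ancestors differ with probability at most $Cd$.

Replacing the frozen pair by one more free pair moves $\eta_t$ and $\eta_t'$ by at most $C/N$ in total variation. Up to this error, we may compute with $N$ independent pairs. With bars denoting averages over the pairs,
\[
d_t\le1-\frac{\bar w-\bar u}{\bar w\vee\bar w'}\le\frac{\bar u+|\bar w-\bar w'|}{\bar w}\le\bar u+C\bar u|\bar w-1|+C|\bar w-\bar w'| .
\]
The variable $w(z)-w'(z')$ is centered, bounded, and $O(d)$ on $\{z=z'\}$. By \eqref{eq:mismatch} its variance is at most $Cd$. Also $\E\bar u^2\le C\E u\le Cd$ and $\E(\bar w-1)^2\le C/N$. So the last two terms have mean at most $C\sqrt{d/N}$.

Now take expectations over the past too, and put
\[
\bar d_t=\E d_t,\qquad a_t=\sup_{\osc(f)\le1}\E\big|\eta_t[f]-\eta'_t[f]\big|,
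\]
where the supremum is over deterministic $f$. Since $\E e\le Ca_{t-1}$, \eqref{eq:u} gives
\[
\bar d_t\le(1-c)\bar d_{t-1}+Ca_{t-1}+C\sqrt{\bar d_{t-1}/N}+C/N .
\]
Next apply Lemma~\ref{lem:ratio} to both copies, with $\osc(f)\le1$. The difference $S-S'$ is an average of $N$ conditionally independent centered variables. They are bounded and $O(d)$ on $\{z=z'\}$, so they have variance at most $Cd$. Since $\osc(F_tf)\le\rho$,
\[
a_t\le\rho\,a_{t-1}+C\sqrt{\bar d_{t-1}/N}+C/N .
\]
Use $2\sqrt{\bar d/N}\le\delta\bar d+1/(\delta N)$. Choosing first $C_1$ large and then $\delta$ small, we obtain
\[
\bar d_t+C_1a_t\le(1-c)(\bar d_{t-1}+C_1a_{t-1})+C/N .
\]

\emph{Step 3: coalescence.} After $C\log N$ steps we have $\bar d_t\le C/N$. By Markov's inequality, $d_t\le2C/N$ with probability at least $1/2$. On this event, \eqref{eq:mismatch} and the bound for the frozen pair show that all $N$ pairs coincide at the next step with probability at least $(1-C/N)^N$. For large $N$ this is at least $c$, and the two weighted samples are then equal. So $O(\log N)$ steps have Dobrushin coefficient at most $1-c$. A bounded number of repetitions brings it below $1/8$.
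\end{proof}

\begin{proposition}\label{prop:sdpi}
There is a constant $C_0$ such that, for all $T$, $N$ and every tilt,
\[
\K(\pi^\star|\bar\pi^N)\le\Big(1\wedge\frac{C_0}N\Big)\,\K(\PP^\star|\PP).
\]
\end{proposition}

\begin{proof}
The bound with factor $1$ is data processing. We may therefore assume that $N$ exceeds any fixed constant.

\emph{Step 1: the particles given the path.} Use \eqref{eq:bayes} with $\PP^\star=\PP$, exchangeability and \eqref{eq:frozen}. Given $\G_{t-1}$, with $(X_{t-1},\phi^N_{t-1})=(x,\mu)$, the pair $(X_t,\phi_t^N)$ has law
\[
F_t(x,\rmd y)\,\mathsf R_t^{x,y}(\mu,\rmd\mu').
\]
Here $\mathsf R_t^{x,y}$ is the step $\mathsf C_t^y$ with each outcome weighted by $s_t(y)/(s_{t-1}(x)\bar w_t)$. Let $G_t^{x,y}=\mathsf R_t^{x,y}\1\in[c,C]$. By \eqref{eq:alpha}, Lemma~\ref{lem:back} and $\|\bar w_t-1\|_2\le C/\sqrt N$,
\begin{equation}\label{eq:RC}
|G_t^{x,y}-1|_\infty\le C/N,\qquad |\mathsf R_t^{x,y}f-\mathsf C_t^yf|_\infty\le C|f|_\infty/\sqrt N .
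\end{equation}
Let $\nu_t$ and $\nu_t^\star$ be the laws of $\phi_t^N$ given $X_{0:t}$ under $\PP$ and $\PP^\star$. Then $\nu^\star_{-1}=\nu_{-1}$ and $\nu_t=\Psi_t(\nu_{t-1})$, where $\Psi_t(\nu)$ is the normalization of $\nu\mathsf R_t^{X_{t-1},X_t}$.

\emph{Step 2: stability.} Fix the path and consider a product $\mathsf R$ of at most $\tau$ consecutive kernels $\mathsf R_t$. The corresponding composition of the maps $\Psi_t$ reweights a measure by $\mathsf R\1$ and then applies the Markov kernel $\mathsf R/\mathsf R\1$. By \eqref{eq:RC}, $\mathsf R\1=1+O(\tau/N)$, and $\mathsf R/\mathsf R\1$ is within $O(\tau/\sqrt N)$ of the product of the kernels $\mathsf C_t$ in total variation.

For large $N$, Lemma~\ref{lem:elem}(ii) shows that the reweighting is $2$-Lipschitz. If there are exactly $\tau$ factors, Lemma~\ref{lem:forget} shows that the Markov kernel has Dobrushin coefficient at most $1/4$. Hence $\Psi_t\circ\dots\circ\Psi_{u+1}$ has Lipschitz constant at most $4\cdot2^{-(t-u)/\tau}$ in total variation. With $e_u=\|\nu_u^\star-\Psi_u(\nu^\star_{u-1})\|_{\TV}$, telescoping gives
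\[
\|\nu_t^\star-\nu_t\|_{\TV}\le4\sum_{u=0}^t2^{-(t-u)/\tau}e_u .
\]

\emph{Step 3: the local errors.} Let $J_t^\star$ and $J_t$ be the laws of $(X_t,\phi_t^N)$ given $\G_{t-1}$ under $\PP^\star$ and $\PP$. Average both under $\PP^\star$ given $X_{0:t-1}$, and then condition on $X_t$. This produces $\nu_t^\star$ and $\Psi_t(\nu^\star_{t-1})$ respectively. Pinsker's inequality, the chain rule and convexity give
\[
2\,\E^\star[e_t^2]\le\E^\star\K(J_t^\star|J_t).
\]
By the chain rule along $(\G_t)$ and data processing, the right-hand sides sum to at most $\mathcal K$. Young's convolution inequality and Step 2 then yield
\begin{equation}\label{eq:filter}
\sum_t\E^\star\|\nu_t^\star-\nu_t\|_{\TV}^2\le C\tau^2\mathcal K .
\end{equation}

\emph{Step 4: conclusion.} Let $\pi_t^\star$ and $\bar\pi_t$ be the laws of $X_t$ given $X_{0:t-1}$ under $\PP^\star$ and $\PP$. Put $\check\pi_t=\E^\star[Q_t|X_{0:t-1}]$. By convexity and \eqref{eq:localK},
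\[
\E^\star\K(\pi_t^\star|\check\pi_t)\le C\,\E^\star[\kappa_t]/N .
\]
With respect to $F_t(X_{t-1},\rmd y)$, the measures $\check\pi_t$ and $\bar\pi_t$ have densities $\nu^\star_{t-1}[G_t^{X_{t-1},y}]$ and $\nu_{t-1}[G_t^{X_{t-1},y}]$. These lie in $[c,C]$, and by \eqref{eq:RC} they differ by at most $C\|\nu^\star_{t-1}-\nu_{t-1}\|_{\TV}/N$. Apply Lemma~\ref{lem:elem}(i) with $a=\rmd\pi_t^\star/\rmd\check\pi_t$, $u=1$ and $v=\rmd\bar\pi_t/\rmd\check\pi_t$:
\[
\K(\pi_t^\star|\bar\pi_t)\le C\,\K(\pi_t^\star|\check\pi_t)+\frac C{N^2}\|\nu^\star_{t-1}-\nu_{t-1}\|^2_{\TV}.
\]
Take expectations and sum over $t$. By the chain rule, \eqref{eq:kappa} and \eqref{eq:filter},
\[
\K(\pi^\star|\bar\pi^N)\le C\Big(\frac1N+\frac{\tau^2}{N^2}\Big)\mathcal K\le\frac{C_0}N\,\mathcal K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:centered}]
Take the tilt with density proportional to $\exp(\Ne\pi^N[h])$. By Proposition~\ref{prop:sdpi} and \eqref{eq:DV},
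\[
\log\E\,\mathrm e^{\Ne\pi^N[h]}=\Ne\pi^\star[h]-\mathcal K\le\Ne\big\{\pi^\star[h]-\K(\pi^\star|\bar\pi^N)\big\}\le\Ne\log\bar\pi^N[\mathrm e^h].
\]
This is \eqref{eq:iid}. From now on assume, without loss of generality, that $\bar\pi^N[h]=0$. Applying \eqref{eq:iid} to $sh$ and letting $s\to0$ gives $\Var(\pi^N[h])\le\Var_{\bar\pi^N}(h)/\Ne$. The simulation step adds $N^{-1}\E[\Var_{\pi^N}(h)]\le N^{-1}\Var_{\bar\pi^N}(h)$ to the variance.

Finally let $\mathcal L(s)=\log\E\exp(s\pi^N[h])$. Lemma~\ref{lem:blocks}, applied to $X$ given $\F_T$, gives $\log\bar\pi^N[\mathrm e^{sh}]\le\mathcal L(s)+Cs^2\V(h)^2$. Together with \eqref{eq:iid},
\[
\mathcal L(s)\le\Ne\,\mathcal L(s/\Ne)+Cs^2\V(h)^2/\Ne .
\]
The number $A=\sup_{s\ne0}\mathcal L(s)/s^2$ is finite by Hoeffding's lemma, and it satisfies $A\le A/\Ne+C\V(h)^2/\Ne$. If $\Ne\ge2$, then $A\le C\V(h)^2/N$. Chernoff's bound gives \eqref{eq:centered} for $\pi^N$, and \eqref{eq:ffbsi} extends it to $\widetilde\pi^N$.
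\end{proof}

\appendix
\section{Technical results}
Let $\ell(a,b)=a\log(a/b)-a+b$. For finite measures $\mu,\nu$ with densities $a,b$, set
\[
\K(\mu|\nu)=\int\ell(a,b),\qquad\Hel^2(\mu,\nu)=\int(\sqrt a-\sqrt b)^2 .
\]
For probability measures, $\K$ is the usual relative entropy. Both quantities are jointly convex and decrease under Markov kernels. The inequality $\log v\le v-1$ gives $\ell(a,b)\ge(\sqrt a-\sqrt b)^2$, hence $\Hel^2\le\K$. For probability measures and bounded $f$,
\begin{equation}\label{eq:DV}
\mu[f]\le\K(\mu|\nu)+\log\nu[\mathrm e^f].
\end{equation}
Let $\|Z\|_\psi=\inf\{v>0:\E\exp(Z^2/v^2)\le2\}$. This is a norm, and $\log\E\,\mathrm e^{s(Z-\E Z)}\le Cs^2\|Z-z\|_\psi^2$ for all real $s,z$ \cite[Sections 2.5 and 2.6]{Ver}. Combining this with \eqref{eq:DV} and optimizing over $s$ gives, for bounded $Z$ and any probability measure $\PP'$,
\begin{equation}\label{eq:transport}
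|\E'Z-\E Z|\le C\|Z-z\|_\psi\sqrt{\K(\PP'|\PP)} .
\end{equation}

\begin{lemma}\label{lem:elem}
(i) If $a\ge0$ and $u,v\in[c,C]$, then $\ell(au,v)\le C'\{\ell(a,1)+a(u-v)^2\}$, where $C'$ depends only on $c$ and $C$.

(ii) For a positive function $G$, the map $\nu\mapsto\nu^G=G\nu/\nu[G]$ is Lipschitz in total variation on probability measures, with constant $\sup G/\inf G$.
\end{lemma}

\begin{proof}
(i) We have $\ell(au,v)=u\,\ell(a,1)+\ell(u,v)+(a-1)u\log(u/v)$. The last two terms are $O((u-v)^2+|a-1||u-v|)$. Since $(\sqrt a-1)^2\le\ell(a,1)$,
\[
|a-1||u-v|\le\ell(a,1)+(a+1)(u-v)^2,\qquad 1\le2a+2\ell(a,1).
\]
As $|u-v|$ is bounded, the claim follows.

(ii) For $0\le f\le1$, write $\nu^G[f]-\mu^G[f]=(\nu-\mu)[G(f-\mu^G[f])]/\nu[G]$. The integrand has oscillation at most $\sup G$.
\end{proof}

The next lemma is a discrete-time bound by the Hellinger process, of the type introduced by Kabanov, Liptser and Shiryaev \cite{KLS}. We include a short proof.

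\begin{lemma}\label{lem:hell}
Let $\mu,\nu$ be laws of $(Y_1,\dots,Y_k)$, and let $\mu_i,\nu_i$ be the conditional laws of $Y_i$ given $Y_{1:i-1}$. Then
\[
\|\mu-\nu\|_{\TV}^2\le5\sum_{i=1}^k\E_\mu\big[\Hel^2(\mu_i,\nu_i)\big].
\]
\end{lemma}

\begin{proof}
Let $v_i^2$ be the density, evaluated at $Y_i$, of the absolutely continuous part of $\nu_i$ with respect to $\mu_i$, with $v_i\ge0$. Put $L_i=v_1\cdots v_i$ and $\Hel_i=\Hel(\mu_i,\nu_i)$. Under $\mu$ and given the past, $1-v_i$ has mean $\Hel_i^2/2$ and second moment at most $\Hel_i^2$. For $l,v\ge0$, treating $l\le1$ and $l>1$ separately,
\[
(1-lv)_+^2\le(1-l)_+^2+2l(1-l)_+(1-v)+(1-v)^2 .
\]
Since $2l(1-l)_+\le1/2$, induction gives $\E_\mu(1-L_k)_+^2\le\frac54\sum_i\E_\mu\Hel_i^2$. Finally $\nu\ge L_k^2\mu$, so $\|\mu-\nu\|_{\TV}\le\E_\mu(1-L_k^2)_+\le2\E_\mu(1-L_k)_+$.
\end{proof}

The last lemma is the standard coupling proof of concentration for contracting chains; compare \cite{Mar}.

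\begin{lemma}\label{lem:blocks}
Let $Y_{0:T}$ be a Markov chain, each of whose kernels dominates $\epsilon$ times a probability measure that does not depend on the starting point. Let $H_j$ be the conditional expectation of $h(Y)$ given the blocks $I_1,\dots,I_j$, computed with these kernels. The oscillation of $H_j$ in the variables of $I_j$ is at most $\Delta_j=\sum_{k\ge j}\rho^{k-j}\delta_k(h)$. Moreover,
\[
\sum_j\Delta_j\le\frac1\epsilon\sum_j\delta_j(h),\qquad\sum_j\Delta_j^2\le\frac{\V(h)^2}{\epsilon^2},\qquad
\log\E\,\mathrm e^{s(h(Y)-\E h(Y))}\le\frac{s^2\V(h)^2}{8\epsilon^2}.
\]
\end{lemma}

\begin{proof}
Take two initial segments that differ only on $I_j$. Continue them so that they merge with probability at least $\epsilon$ at each step and stay together afterwards. For $k\ge j$, they differ somewhere on $I_k$ with probability at most $\rho^{k-j}$. Changing one block at a time gives the oscillation bound. The two sums are bounded by Young's inequality. The last claim is Hoeffding's lemma, applied successively to the increments $H_j-H_{j-1}$.
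\end{proof}

\end{document}
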